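\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newcommand{\pf}{\noindent{\bf Proof: }}

\begin{document}
\title{\bf Independent trees for terminal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Trees with a common root $r$ are {\bf independent} at a vertex $v$ if their
$(v,r)$-paths are internally disjoint. Zehavi and Itai conjectured that a
$k$-connected graph has $k$ spanning trees which are independent at every vertex.
We study the local form of this statement, in which both the hypothesis and the
conclusion concern only a set $T$ of terminals.

We show that the local form is false for every $k\geq 5$, even when all vertices
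but the root and one other are terminals. For $k=5$ the counterexample has nine
vertices. The local form also fails asymptotically: every terminal may have $k$
internally disjoint paths to $r$ while there are at most $(11k+8)/12$ independent
trees. We prove that it is NP-complete to decide whether $k$ trees exist, given
that every terminal has $k$ such paths. For digraphs we show that no number of
paths forces three independent out-trees, even in the acyclic case, where the
spanning statement is a theorem of Huck. These results do not decide the spanning
conjecture itself.
\end{abstract}

\section{Introduction}

All graphs and digraphs are finite and simple, and our terminology is that of
\cite{bang2009}. We write $N(v)$ for the neighbourhood of a vertex $v$ and $d(v)$
for its degree. Paths with the same ends are {\bf internally disjoint} if no two
of them share an edge or a vertex other than the ends.

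\begin{definition}
Let $r$ be a vertex of a graph $G=(V,E)$ and let $T\subseteq V-r$ be a set of
{\bf terminals}. A {\bf $T$-tree} is a tree in $G$ which contains $T\cup\{r\}$.
The $T$-trees $S_1,\ldots,S_k$ are {\bf independent} if, for every $v\in T$, the
paths $S_1[v,r],\ldots,S_k[v,r]$ are internally disjoint. We say that $T$ is
{\bf $k$-connected to $r$} if $G$ has $k$ internally disjoint $(v,r)$-paths for
every $v\in T$.
\end{definition}

For $T=V-r$ we speak of independent spanning trees. The subject begins with the
following theorem of Itai and Rodeh.

\begin{theorem}\cite{itairodeh}\label{thm:IR}
A 2-connected graph has two independent spanning trees for every choice of the
root.
\end{theorem}

The proof orders the vertices so that the resulting acyclic orientation contains
an out-branching and an in-branching. Bang-Jensen, Bessy, Huang and Kriesell
\cite{good} studied orderings for which these two branchings can be chosen
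arc-disjoint. A different way of strengthening Theorem \ref{thm:IR} is to ask for
more trees. Zehavi and Itai \cite{zehavi} conjectured that every $k$-connected
graph has $k$ independent spanning trees for every choice of the root. This was
proved for $k=3$ in \cite{cheriyan,zehavi} and for $k=4$ by Curran, Lee and Yu
\cite{curran}. It also holds for random graphs, and asymptotically for
pseudorandom graphs \cite{draganic}.

Menger's theorem is a local statement, so it is natural to ask whether the
connectivity is needed at vertices for which no independence is demanded.

\begin{question}\label{q:main}
If $T$ is $k$-connected to $r$, must there be $k$ independent $T$-trees? Must
there be at least $(1-o(1))k$ of them?
\end{question}

Kriesell \cite{kriesell} raised the corresponding question for edge-disjoint
trees. For small $k$ there is evidence for a positive answer to Question
\ref{q:main}. The case $k=2$ follows by applying Theorem \ref{thm:IR} to the
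2-connected blocks which contain $r$. B\"ohme, Harant, Kriesell, Mohr and Schmidt
\cite{bohme} proved that if $|X|\geq 4$ and no two vertices of $X$ can be
separated by deleting fewer than three vertices, then $X$ is contained in the set
of branch vertices of a subdivision of a 3-connected graph. For
$X=T\cup\{r\}$ this reduces the case $k=3$, under that slightly stronger
hypothesis, to the spanning case.

We show that both parts of Question \ref{q:main} have a negative answer.

\begin{theorem}\label{thm:five}
For every $k\geq 5$ there is a $(k-1)$-connected graph $G=(V,E)$ on $k+4$
vertices, with distinct vertices $r$ and $w$, such that
\begin{enumerate}
\item[(i)] $T=V-\{r,w\}$ is $k$-connected to $r$, and $N(w)$ is the only
separating set of $G$ with fewer than $k$ vertices;
\item[(ii)] $G$ does not have $k$ independent $T$-trees.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:gap}
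For every $k\geq 5$ with $k\equiv 2 \pmod 3$ there is a graph with a vertex $r$
such that $T=N(r)$ is $k$-connected to $r$ and every family of independent
$T$-trees has at most $(11k+8)/12$ members.
\end{theorem}

The graphs in Theorem \ref{thm:five} miss being $k$-connected by one vertex of
degree $k-1$. Thus they fall short of being counterexamples to the conjecture of
Zehavi and Itai, and we make no claim about that conjecture.

The closest earlier counterexamples concern digraphs. Lov\'asz \cite{lovasz}
observed that Edmonds' theorem \cite{edmonds} on arc-disjoint branchings does not
extend to terminal sets. Whitty \cite{whitty} proved the directed analogue of
Theorem \ref{thm:IR}. Huck showed that the directed analogue of the Zehavi--Itai
conjecture is false for $k\geq 3$ \cite{huck95} and true for acyclic digraphs
\cite{huck99}. The difficulty in the undirected case is that a path from one
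terminal can run backwards along a path of another terminal and escape through
it. We control this by making the terminals in question adjacent to each other
and to the root.

The paper has the following structure. In Section \ref{sec:switch} we prove two
lemmas and introduce the subgraph from which all our undirected examples are
built. Theorem \ref{thm:five} is proved in Section \ref{sec:five} and Theorem
\ref{thm:gap} in Section \ref{sec:gap}. In Section \ref{sec:npc} we show that the
existence of $k$ independent $T$-trees is NP-complete even when $T$ is
$k$-connected to $r$ (Theorem \ref{thm:npc}). Section \ref{sec:digraph} deals with
acyclic digraphs (Theorem \ref{thm:digraph}), and Section \ref{sec:remarks}
contains a remark on the definition and some open problems.

\section{Switches}\label{sec:switch}

We always traverse a $(v,r)$-path from $v$ to $r$. Its {\bf second} vertex is the
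successor of $v$ and its {\bf exit} is the predecessor of $r$. In particular, the
path $vr$ has second vertex $r$ and exit $v$. In a $T$-tree each vertex $u\neq r$
has a unique {\bf parent}, and this is the successor of $u$ on every path of the
tree which contains $u$ and ends in $r$.

\begin{lemma}\label{lem:tight}
Let $S_1,\ldots,S_m$ be independent $T$-trees, let $v\in T$ and let $\cal P$ be
the set of the $m$ paths $S_i[v,r]$.
\begin{enumerate}
\item[(a)] If $u\in T\cap N(r)$, then the edge $ur$ belongs to at most one of the
trees.
\item[(b)] Exactly $m$ vertices of $N(v)$ are second vertices, and exactly $m$
vertices of $N(r)$ are exits, of paths in $\cal P$.
\item[(c)] If $d(r)=m$, then a vertex of $N(r)-v$ lies on a path of $\cal P$ only
as its exit. If $d(v)=m$, then a vertex of $N(v)-r$ lies on a path of $\cal P$
only as its second vertex.
\end{enumerate}
\end{lemma}

\pf If $ur$ is an edge of $S_i$, then $S_i[u,r]$ is this edge. Independence at
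$u$ now gives (a). The paths in $\cal P$ have distinct first edges and distinct
last edges, which gives (b). Finally, (c) follows from (b), because a vertex other
than $v$ and $r$ lies on at most one path of $\cal P$. \qed

\begin{lemma}\label{lem:build}
Let $T\neq\emptyset$ and suppose that each $v\in T$ has internally disjoint
$(v,r)$-paths $P_1(v),\ldots,P_k(v)$. Suppose also that, for each $i$, every vertex
$u\neq r$ has the same successor on all those paths $P_i(v)$, $v\in T$, which
contain it. Then the graphs $S_i=\bigcup_{v\in T}P_i(v)$, $i\in[k]$, are
independent $T$-trees.
\end{lemma}

\pf The graph $S_i$ is connected, and each of its edges joins a vertex other than
$r$ to its unique successor. Hence $S_i$ has at most $|V(S_i)|-1$ edges, so it is a
tree and $S_i[v,r]=P_i(v)$. \qed

\begin{definition}
A {\bf switch} consists of six vertices $w,p,q,a,b,c$, all different from $r$, and
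the edges
$$wp,\quad wq,\quad pa,\quad qa,\quad qb,\quad pc,\quad ar,\quad br,\quad cr.$$
To attach a vertex $y$ {\bf positively} to the switch is to add the edges
$yw,yq,yc$. To attach a vertex $z$ {\bf negatively} is to add the edges
$zw,zp,zb$.
\end{definition}

Each of $y$ and $z$ has three internally disjoint paths to $r$ through the switch,
namely
\begin{equation}\label{eq:pos}
ywpar,\qquad yqbr,\qquad ycr
\end{equation}
and
\begin{equation}\label{eq:neg}
zwqar,\qquad zpcr,\qquad zbr.
\end{equation}
The first paths in (\ref{eq:pos}) and (\ref{eq:neg}) both end with the edge $ar$,
but $w$ has different successors on them. This yields the obstruction that we use.

\begin{lemma}\label{lem:switch}
If $a,y,z\in T$, then there is no family of independent $T$-trees in which some
tree contains $ywpar$ and some tree contains $zwqar$.
\end{lemma}

\pf By Lemma \ref{lem:tight}(a), applied to $a$, the two trees would be the same.
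In this tree both $p$ and $q$ would be the parent of $w$. \qed

\section{One exceptional vertex}\label{sec:five}

Let $G_5$ be the graph obtained from $r$ and a switch by attaching a new vertex $y$
positively and a new vertex $z$ negatively, and then adding the edges
$$yz,\quad yr,\quad zr,\quad pq,\quad ab,\quad ac,\quad bc.$$
Its neighbourhoods are as follows.
$$
\begin{array}{lll}
N(r)=\{a,b,c,y,z\}, & N(a)=\{r,b,c,p,q\}, & N(w)=\{p,q,y,z\},\\
N(y)=\{r,z,c,q,w\}, & N(b)=\{r,a,c,q,z\}, & N(q)=\{a,b,p,w,y\},\\
N(z)=\{r,y,b,p,w\}, & N(c)=\{r,a,b,p,y\}, & N(p)=\{a,c,q,w,z\}.
\end{array}
$$
For $k>5$ let $G_k$ be obtained from $G_5$ by adding $k-5$ new vertices, each
adjacent to all other vertices. The permutation $\sigma=(y\,z)(p\,q)(b\,c)$ is an
automorphism of $G_k$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:five}: } We show that $G_k$ has the
required properties. Each of the $k-5$ added vertices belongs to every separating
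set and gives each terminal of $G_5$ one more path to $r$. An added vertex has $k$
paths to $r$, since it is adjacent to $r$ and to all other neighbours of $r$. So it
suffices to prove (i) for $k=5$.

Each line below lists five internally disjoint paths.
$$
\begin{array}{lllll}
yr, & yzr, & ycr, & yqbr, & ywpar;\\
ar, & abr, & acr, & aqyr, & apzr;\\
br, & bar, & bcr, & bzr, & bqyr;\\
qar, & qbr, & qyr, & qpcr, & qwzr.
\end{array}
$$
Applying $\sigma$ gives five paths from each of $z,c,p$. Thus $T$ is 5-connected to
$r$.

Let $X$ be a separating set with $|X|\leq 4$. If $r\notin X$, then every terminal
outside $X$ is in the component of $G_5-X$ which contains $r$. The only other
component is $\{w\}$, and so $X=N(w)$. If $r\in X$, then the 8-vertex graph $G_5-r$
is not 4-connected and hence has a separating set of exactly three vertices. A
smallest component left by this set has at most two vertices. As $G_5-r$ has minimum
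degree 4, this component consists of two vertices with the same closed neighbourhood
in $G_5-r$. The table shows that there are no two such vertices. This proves (i),
and also that $G_k$ is $(k-1)$-connected.

To prove (ii), suppose that $G_k$ has $k$ independent $T$-trees and consider their
$k$ paths from $y$. We have $d(y)=d(r)=k$. By Lemma \ref{lem:tight}(b), one of
these paths has second vertex $w$. By Lemma \ref{lem:tight}(c), it contains no
further vertex of $N(y)-r$. The only neighbour of $w$ outside $N(y)\cup\{y\}$ is
$p$, and the only neighbour of $p$ outside this set is $a$. Hence the path begins
with $ywpa$. By Lemma \ref{lem:tight}(c), its exit is $a$, so the path is $ywpar$.
Since $\sigma$ is an automorphism, the same argument shows that one of the paths
from $z$ is $zwqar$. This contradicts Lemma \ref{lem:switch}. \qed

\section{A loss of a constant factor}\label{sec:gap}

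A terminal can escape the obstruction in one switch by giving up one path. If the
same two terminals are attached to many switches, then they must give up many paths.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:gap}: } Write $k=3t+2$. Take $r$ and $t$
switches on pairwise disjoint vertex sets $\{w_i,p_i,q_i,a_i,b_i,c_i\}$, $i\in[t]$.
Attach a new vertex $y$ positively, and a new vertex $z$ negatively, to every
switch. Add the edges $yz,yr,zr$ and all edges inside the set
$L=\{a_i,b_i,c_i: i\in[t]\}$. Then $d(r)=d(y)=d(z)=k$ and
$T=N(r)=L\cup\{y,z\}$.

We first check that $T$ is $k$-connected to $r$. The vertex $y$ has the paths $yr$
and $yzr$ and the three paths (\ref{eq:pos}) in each switch. For $z$ we use
(\ref{eq:neg}) in the same way. A vertex $v\in L$ has the $3t$ paths $vr$ and $vur$,
$u\in L-v$. Two further paths are
$$
\begin{array}{ll}
a_iq_iyr \mbox{ and } a_ip_izr & \mbox{if } v=a_i,\\
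b_iq_iyr \mbox{ and } b_izr & \mbox{if } v=b_i,\\
c_iyr \mbox{ and } c_ip_izr & \mbox{if } v=c_i.
\end{array}
$$

Now suppose that we have $k-s$ independent $T$-trees, where $s\geq 0$ because
$d(r)=k$. Let $\cal P$ be the set of their paths from $y$. Call an index $i\in[t]$
{\bf rigid for $y$} if
\begin{enumerate}
\item[(1)] each of $w_i,q_i,c_i$ is the second vertex of a path in $\cal P$,
\item[(2)] $a_i$ is the exit of a path in $\cal P$, and
\item[(3)] no path in $\cal P$ with second vertex $w_i$ contains $z$.
\end{enumerate}
By Lemma \ref{lem:tight}(b), each of (1) and (2) fails for at most $s$ indices. At
most one path of $\cal P$ contains $z$, so (3) fails for at most one index. Thus at
most $2s+1$ indices are not rigid for $y$.

Let $i$ be rigid for $y$ and let $P\in\cal P$ have second vertex $w_i$. By (1) and
(3), $P$ contains none of $q_i,c_i,z$. Since $N(w_i)=\{y,z,p_i,q_i\}$ and
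$N(p_i)=\{w_i,z,a_i,c_i\}$, the path $P$ begins with $yw_ip_ia_i$. By (2) we get
$P=yw_ip_ia_ir$.

The graph has an automorphism which exchanges $y$ with $z$, each $p_i$ with $q_i$
and each $b_i$ with $c_i$. So the same argument shows that, for all but at most
$2s+1$ indices $i$, one of the trees contains $zw_iq_ia_ir$. By Lemma
\ref{lem:switch}, no such index is rigid for $y$. Hence $t\leq 4s+2$, and
$$k-s\ \leq\ k-\frac{t-2}{4}\ =\ \frac{11k+8}{12}.$$
This completes the proof. \qed

\section{The complexity of finding independent trees}\label{sec:npc}

For $k\leq 4$, every $k$-connected graph has $k$ independent spanning trees. For
terminal sets and arbitrary $k$, the next result shows that the connectivity
condition cannot be repaired by any further condition which is checkable in
polynomial time, unless P=NP.

\begin{theorem}\label{thm:npc}
Given a graph $G$, a vertex $r$ of degree $k$ and a set $T\subseteq N(r)$ which is
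$k$-connected to $r$, it is NP-complete to decide whether $G$ has $k$ independent
$T$-trees.
\end{theorem}

\pf The problem is clearly in NP. We reduce from {\sc 3-sat} \cite{garey}, where
we may assume that each clause contains three distinct variables. Let $\cal F$ be an
instance with variables $x_1,\ldots,x_n$ and clauses $C_1,\ldots,C_m$, and let $I_j$
be the set of indices of the variables in $C_j$.

Take $r$ and $n$ switches on pairwise disjoint vertex sets
$\{w_i,p_i,q_i,a_i,b_i,c_i\}$, $i\in[n]$. For each $j\in[m]$ add four new vertices
$z_j,s_j,g_j,h_j$. Make each of the sets $L=\{a_i,b_i,c_i:i\in[n]\}$ and
$Z=\{z_1,\ldots,z_m\}$ into a clique. Then, for each $j\in[m]$, join
\begin{itemize}
\item $z_j$ to $r,s_j,g_j,h_j$;
\item $z_j$ to $a_i,b_i,c_i$ for every $i\notin I_j$;
\item $z_j$ to $q_i,c_i$ if $x_i$ is a literal of $C_j$, and to $p_i,b_i$ if
$\bar{x}_i$ is a literal of $C_j$;
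\item $s_j$ to $w_i$, and both $g_j$ and $h_j$ to $a_i$, for every $i\in I_j$.
\end{itemize}
Call this graph $G$, and put $k=3n+m$ and $T=Z\cup\{a_1,\ldots,a_n\}$. We have
$N(r)=L\cup Z$, so $d(r)=k$, and
$$d(z_j)=(m-1)+4+3(n-3)+6=k.$$

We now describe $k$ internally disjoint paths from each terminal $v$, one with each
exit. In all cases we take $vr$ and the paths $vur$ with $u\in N(v)\cap N(r)$. For
$v=a_i$ the remaining exits are the vertices $z_j$ with $i\in I_j$, and we take the
paths $a_ig_jz_jr$. For $v=z_j$ six exits remain. We take $z_jq_ib_ir$ for each
literal $x_i$ of $C_j$ and $z_jp_ic_ir$ for each literal $\bar{x}_i$ of $C_j$. Next
we {\bf select} one literal of $C_j$ and take
$$z_js_jw_ip_ia_ir \ \mbox{ if it is } x_i,\qquad
  z_js_jw_iq_ia_ir \ \mbox{ if it is } \bar{x}_i.$$
Finally, with $I_j=\{i,i',i''\}$, we take $z_jg_ja_{i'}r$ and $z_jh_ja_{i''}r$.
These paths are internally disjoint for every selection. In particular, $T$ is
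$k$-connected to $r$.

Suppose that $\cal F$ has a satisfying assignment. Select a true literal in each
clause and group the paths above according to their exits. Consider the group with
exit $u$. The successor of $u$ is $r$ on all its paths. A terminal other than $u$
lies on only one of them, and each $s_j$ lies on at most one. A vertex of the form
$p_i,q_i,g_j$ or $h_j$ is followed by $u$ whenever it occurs. The vertex $w_i$ occurs
only if $u=a_i$, and then it is always followed by $p_i$ if $x_i$ is true and by
$q_i$ if $x_i$ is false. Thus Lemma \ref{lem:build} gives $k$ independent $T$-trees.

Conversely, suppose that $G$ has $k$ independent $T$-trees. By Lemma
\ref{lem:tight}(a) and (b), exactly one of them contains the edge $a_ir$. Set $x_i$
true if $w_i$ belongs to this tree and has parent $p_i$ in it, and false otherwise.

Fix $j$ and let $P$ be the tree path from $z_j$ with second vertex $s_j$. By Lemma
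\ref{lem:tight}(c), the vertices of $P$ strictly between $s_j$ and $r$ are not
adjacent to $z_j$, and only the last of them belongs to $N(r)$. The vertices of
$N(r)-z_j$ which are not adjacent to $z_j$ are the vertices $a_i$ with $i\in I_j$,
the vertices $b_i$ with $x_i\in C_j$ and the vertices $c_i$ with $\bar{x}_i\in C_j$.
So the exit of $P$ is one of these, and its predecessor on $P$ lies outside $N(r)$.

If $x_i\in C_j$, then the exit is not $b_i$, since its predecessor would be $q_i$,
which is adjacent to $z_j$. Similarly the exit is not $c_i$ if $\bar{x}_i\in C_j$.
Hence the exit is $a_i$ for some $i\in I_j$. No vertex $g_\ell$ or $h_\ell$ lies on
$P$, because all its neighbours belong to $N(r)$. So $a_i$ is preceded by $p_i$ or
$q_i$, and this vertex is preceded by $w_i$, its only neighbour outside $N(r)$.

If $x_i\in C_j$, then $q_i$ is adjacent to $z_j$, so $P$ ends with $w_ip_ia_ir$ and
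$x_i$ is true. If $\bar{x}_i\in C_j$, then $p_i$ is adjacent to $z_j$, so $P$ ends
with $w_iq_ia_ir$ and $x_i$ is false. In both cases $C_j$ is satisfied. As $G$ can
be constructed in polynomial time, the proof is complete. \qed

\section{Acyclic digraphs}\label{sec:digraph}

In a digraph, a $T$-tree is an out-tree rooted at $r$ which contains $T$.
Independence is defined as before, using the directed paths from $r$ to the
terminals. Huck proved the following.

\begin{theorem}\cite{huck99}
Let $D$ be an acyclic digraph with $k$ internally disjoint $(r,v)$-paths for every
vertex $v\neq r$, where parallel arcs leaving $r$ are allowed. Then $D$ has $k$
independent out-branchings rooted at $r$.
\end{theorem}

For terminal sets not even an approximate version of this holds.

\begin{theorem}\label{thm:digraph}
For every $k\geq 1$ there is an acyclic digraph with a root $r$ and a set $T$ of
terminals such that there are $k$ internally disjoint $(r,v)$-paths for every
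$v\in T$, but there are no three independent $T$-trees.
\end{theorem}

\pf Let $n=6k+1$. Take vertices $u_1,\ldots,u_n$ and the arcs $ru_i$. For each pair
$\{i,j\}\subseteq[n]$ add a vertex $w_{ij}=w_{ji}$ with in-neighbours $u_i$ and
$u_j$. For each $i\in[n]$ and each $k$-subset $J$ of $[n]-i$ add a terminal $v_{i,J}$
whose in-neighbours are the vertices $w_{ij}$, $j\in J$. This digraph is acyclic,
and the $k$ paths $ru_jw_{ij}v_{i,J}$, $j\in J$, are internally disjoint.

Let $S_1,S_2,S_3$ be $T$-trees. We may extend each of them to an out-branching,
since this does not change its paths to the terminals. For each pair $\{i,j\}$, one
of $u_i,u_j$ is the parent of $w_{ij}$ in at least two of the three trees. By
averaging, some $u_i$ has this property for at least $(n-1)/2=3k$ indices $j$. There
are three pairs of trees. Hence there are two trees and a $k$-set $J\subseteq[n]-i$
such that $u_i$ is the parent of $w_{ij}$ in both trees for every $j\in J$. In both
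of them the path to $v_{i,J}$ contains $u_i$, so they are not independent. \qed

\section{Remarks and open problems}\label{sec:remarks}

Some authors allow a neighbour $v$ of the root to use the edge $vr$ in several trees.
The negative answer to Question \ref{q:main} does not depend on this convention. In
any of our undirected examples, subdivide every edge $ur$ by a new non-terminal $u'$.
The terminals remain $k$-connected to $r$ and none of them is adjacent to $r$, so the
two conventions agree. Given independent $T$-trees in the new graph, keep in each
tree only the paths from the terminals and suppress the vertices $u'$. This gives
equally many independent $T$-trees, in our sense, in the original graph.

Theorem \ref{thm:five} leaves the case $k=4$ open. A positive answer would be a local
form of the theorem of Curran, Lee and Yu.

\begin{problem}
If $T$ is 4-connected to $r$, must there be four independent $T$-trees?
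\end{problem}

The loss in Theorem \ref{thm:gap} is a constant factor, whereas the loss in Theorem
\ref{thm:digraph} is unbounded. The proof of the latter does not carry over to graphs,
because there a path may pass through other terminals.

\begin{problem}
Is there a function $f$ such that a graph has $k$ independent $T$-trees whenever $T$
is $f(k)$-connected to $r$? If so, can $f$ be linear?
\end{problem}

In Theorem \ref{thm:npc} the number of trees is part of the input.

\begin{problem}
For fixed $k\geq 5$, what is the complexity of deciding whether a set $T$ which is
$k$-connected to $r$ admits $k$ independent $T$-trees?
\end{problem}

\end{document}
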